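\documentclass[11pt,oneside]{amsart}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Slice disks, local knotting, and meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Miller classified the fibered, homotopy-ribbon disks for a generalized square knot up to isotopy modulo local knotting, both with and without fixing the boundary. We give a short proof of both classifications. A straight line on the pillowcase crosses two seams alternately, and so spells a reduced word in $\Z_p*\Z_q$. This settles the classification rel.\ boundary. The unrestricted classification follows by counting letters and sign changes in the word spelled by the meridian.
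\end{abstract}

\maketitle

\section{Introduction}

A slice disk can always be altered by connected sum with a 2--knot, so it is natural to compare slice disks modulo this operation. The resulting relation is called \emph{isotopy modulo local knotting}, or \emph{LK-isotopy}. Miller and Powell~\cite{MP} found knots with any prescribed finite number of disks that are distinct up to LK-isotopy rel.\ boundary, and asked whether one knot can have infinitely many. Meier and Miller showed that it can, even when the boundary is allowed to move.

Fix coprime integers $p>q>1$, and let $Q=T_{p,q}\#\overline T_{p,q}$ be the corresponding \emph{generalized square knot}.

\begin{theorem}[{\cite[Theorem~1.2]{MM}}]\label{thm:infinite}
There are infinitely many LK-isotopy classes of fibered, homotopy-ribbon disks for $Q$.
\end{theorem}

The disks in question were constructed by Meier and Zupan~\cite{MZ22}. There is one disk $D_r$ for each rational number $r$ with even numerator, and the family contains every fibered, homotopy-ribbon disk for $Q$. Theorem~\ref{thm:infinite} follows from the two classification theorems of Meier and Miller, which we reprove here.

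\begin{theorem}[{\cite[Theorem~4.1]{MM}}]\label{thm:rel}
The following are equivalent:
\begin{enumerate}
\item $r=s$;
\item $D_r$ and $D_s$ are isotopic rel.\ boundary;
\item $D_r$ and $D_s$ are LK-isotopic rel.\ boundary.
\end{enumerate}
\end{theorem}

\begin{theorem}[{cf.~\cite[Theorem~4.2]{MM}}]\label{thm:free}
The following are equivalent:
\begin{enumerate}
\item $s=\pm r+2n$ for some $n\in\Z$;
\item $D_r$ and $D_s$ are isotopic;
\item $D_r$ and $D_s$ are LK-isotopic;
\item some isomorphism $\pi_1(B^4\setminus D_r)\to\pi_1(B^4\setminus D_s)$ takes a meridian to a meridian or its inverse.
\end{enumerate}
\end{theorem}

Condition (4) does not appear in~\cite{MM}, and it is what shortens the proof. Meier and Miller deduce the unrestricted classification from the relative one by means of the symmetry group of $Q$. That group is computed in~\cite[Section~3]{MZ25}, using the uniqueness of the decomposing sphere and a theorem of Litherland. We instead recover $\pm r$ modulo $2$ from two elementary counts in the word of the meridian.

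For Theorem~\ref{thm:rel} we keep two ideas from~\cite{MM}: comparing kernels as in~\cite{MP}, and detecting a curve from the pillowcase by its normal form in $\Z_p*\Z_q$. In~\cite{MM}, that normal form is reached by choosing a section of the circle-action on the torus knot exterior, deriving two presentations of the group of $D_0$, and inserting an explicit formula for the relator. An arbitrary pair of disks is then reduced to a pair containing $D_0$ by the diffeomorphisms of disk exteriors in~\cite[Proposition~8.5]{MZ22}. We need none of these steps. Passing to the base orbifold at the outset makes all slopes look alike, and a single lemma (Lemma~\ref{lem:word}) then serves for both theorems.

From Meier and Zupan we take the construction of the disks, the completeness of their list, and the isotopies giving (1)$\Rightarrow$(2) in Theorem~\ref{thm:free}. These are stated in Theorem~\ref{thm:MZ}, and~\cite{MM} relies on them as well. We use no earlier result that distinguishes two of the disks, so we also obtain new proofs of the nonisotopy statements in~\cite{MZ22,MZ25}.

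Our other tools have precedents. Reading a word from a line on the pillowcase is classical for 2--bridge knots; see~\cite{Har}. Telling disk knots with the same exterior apart by their meridians is the method of Plotnick~\cite{Plo} and Suciu~\cite{Suc} in higher dimensions. Silver, Whitten, and Williams~\cite{SWW} used word length in $\Z_p*\Z_q$ to separate normal generators of torus knot groups.

\subsection{A direction for future work}
Our argument applies only to disks on the Meier--Zupan list, so it leaves the following unanswered.

\begin{question}
Do the group and meridian determine the LK-isotopy class of every homotopy-ribbon disk for $Q$, fibered or not?
\end{question}

\section{Definitions}

We fix notation, recall why local knotting is invisible from the boundary, and describe the disks $D_r$.

\subsection{Notation}
Knots and disks are smooth and unoriented. We write $\pi(X)$ for the fundamental group of the complement of a knot, 2--knot, or slice disk $X$, and $\ncl{\,\cdot\,}$ for normal closure. For a slice disk $D$ with boundary $K$, set
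\[N(D)=\ker\bigl(\pi(K)\to\pi(D)\bigr).\]
The disk is \emph{homotopy-ribbon} if this map is onto, so that $\pi(D)=\pi(K)/N(D)$. We use $\mu$ for a meridian in $\pi(K)$ and for its images in other groups. A homomorphism \emph{preserves meridians} if it takes $\mu$ to a conjugate of $\mu^{\pm1}$. Fractions are in lowest terms with positive denominator, apart from $\infty=1/0$.

\subsection{Local knotting}

\begin{definition}
Slice disks $D$ and $D'$ for $K$ are \emph{LK-isotopic} if $D\#\Sigma$ is ambiently isotopic to $D'\#\Sigma'$ for some 2--knots $\Sigma$ and $\Sigma'$. They are \emph{LK-isotopic rel.\ boundary} if the isotopy can be chosen to fix $S^3$ pointwise.
\end{definition}

Part (1) of the next lemma is due to Miller and Powell~\cite[Proposition~6.1]{MP}.

\begin{lemma}\label{lem:LK}
Let $D$ and $D'$ be homotopy-ribbon disks for $K$.
\begin{enumerate}
\item If they are LK-isotopic rel.\ boundary, then $N(D)=N(D')$.
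\item If they are LK-isotopic, then some isomorphism $\pi(D)\to\pi(D')$ preserves meridians.
\end{enumerate}
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi(D\#\Sigma)=\pi(D)*_\Z\pi(\Sigma)$, amalgamated along meridians. The map from $\pi(K)$ factors through $\pi(D)$, which injects into the amalgam. Hence $N(D\#\Sigma)=N(D)$.

A diffeomorphism of $B^4$ taking $D\#\Sigma$ to $D'\#\Sigma'$ therefore induces an automorphism of $\pi(K)$ that preserves meridians and takes $N(D)$ onto $N(D')$. Passing to quotients gives (2). If the diffeomorphism fixes $S^3$, the automorphism is the identity, which gives (1).
\end{proof}

\subsection{The Meier--Zupan disks}\label{subsec:MZ}
The following set-up is that of~\cite[Sections~4 and~6]{MZ22}; see also the summary in~\cite[Section~2.2]{MZ25}. Let $Y$ be the result of 0--surgery on $Q$. It is the double of the exterior of $T_{p,q}$, so it has a Seifert fibration $\rho\colon Y\to S$ over the \emph{pillowcase} $S=S^2(p,q,p,q)$. The capped-off fiber surface $\widehat F\subset Y$ of $Q$ is a $pq$--fold branched cover of $S$ via $\rho$.

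We use the flat model
\[S=\R^2/(z\sim\pm z+2w,\ w\in\Z^2),\]
in which $(x,y)\in\Z^2$ gives a cone point of order $p$ if $y$ is even, and of order $q$ if $y$ is odd. For $s\in\Q\cup\{\infty\}$, a line of slope $s$ missing $\Z^2$ covers a simple closed curve $\lambda_s$ in $S$.

The doubling torus lies over $\lambda_\infty$. On this torus $\mu$ is a meridian of $T_{p,q}$, and the circle-fibers have the integral slope $pq$, so each meets $\mu$ once. Thus $\rho$ \emph{maps $\mu$ homeomorphically onto $\lambda_\infty$}.

\begin{theorem}[Meier--Zupan]\label{thm:MZ}
There are fibered, homotopy-ribbon disks $D_r\subset B^4$ for $Q$, indexed by the $r\in\Q$ with even numerator, with the following properties.
\begin{enumerate}
\item[(a)] The link $\Ll_r=\widehat F\cap\rho^{-1}(\lambda_r)$ has $pq$ components. The exterior of $D_r$ is obtained from a collar of its boundary $Y$ by attaching 2--handles along $\Ll_r$, followed by handles of index 3 and 4.
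\item[(b)] Every fibered, homotopy-ribbon disk for $Q$ is isotopic rel.\ boundary to some $D_r$.
\item[(c)] The disk $D_r$ is isotopic to $D_{\pm r+2n}$ for all $n\in\Z$.
\end{enumerate}
\end{theorem}

Part (a) is the definition of $D_r$ given in~\cite[Section~2.2]{MZ25}. Existence and (b) are proved in~\cite{MZ22}, and stated in this form in~\cite[Theorem~1.4]{MZ25}. Part (c) is~\cite[Propositions~2.1 and~4.1]{MZ25}; the isotopies come from inverting $Q$ and from twisting one of its summands. Only (a) is used to tell the disks apart.

\section{Distinguishing the disks for generalized square knots}

The classification theorems reduce to two statements about groups.

\begin{proposition}\label{prop:kernels}
If $N(D_r)=N(D_s)$, then $r=s$.
\end{proposition}

\begin{proposition}\label{prop:meridians}
If some isomorphism $\pi(D_r)\to\pi(D_s)$ preserves meridians, then $s=\pm r+2n$ for some $n\in\Z$.
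\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:infinite}, \ref{thm:rel}, and~\ref{thm:free}, assuming the propositions]
In Theorem~\ref{thm:rel}, the implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial, and (3)$\Rightarrow$(1) is Lemma~\ref{lem:LK}(1) followed by Proposition~\ref{prop:kernels}.

In Theorem~\ref{thm:free}, the implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:MZ}(c), (2)$\Rightarrow$(3) is trivial, (3)$\Rightarrow$(4) is Lemma~\ref{lem:LK}(2), and (4)$\Rightarrow$(1) is Proposition~\ref{prop:meridians}.

In particular, no two of $D_{2/1},D_{2/3},D_{2/5},\dots$ are LK-isotopic, which proves Theorem~\ref{thm:infinite}.
\end{proof}

\subsection{The word of a slope on the pillowcase}\label{subsec:word}
Let $\Gamma$ be the orbifold fundamental group of $S$. Fix $r=c/d$ with $c$ even, hence $d$ odd, and put
\[\Gamma_r=\Gamma/\ncl{\lambda_r}.\]
Choose integers $a,b$ with $ad-bc=1$, and use the coordinates
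\[\xi=ax-by,\qquad \eta=dy-cx\]
on $\R^2$. This change of coordinates preserves $\Z^2$ and the relation defining $S$. It also preserves the rule for the cone orders, because $\eta\equiv y\pmod 2$ on $\Z^2$. Lines of slope $r$ are now horizontal, and we take $\lambda_r$ to be the image of $\eta=1/2$.

The lines $\eta\in2\Z$ cover an arc $\sigma_p$ joining the two cone points of order $p$. The lines $\eta\in2\Z+1$ cover an arc $\sigma_q$ joining the two of order $q$. These \emph{seams} lie on opposite sides of $\lambda_r$. Standard loops around the four cone points, each crossing $\sigma_p\cup\sigma_q$ once, give
\[\Gamma=\langle u,u',v,v'\mid u^p,\ (u')^p,\ v^q,\ (v')^q,\ uu'vv'\rangle,\qquad \lambda_r=uu'.\]
Killing $\lambda_r$ sets $u'=u^{-1}$ and $v'=v^{-1}$, so
\[\Gamma_r=\langle u\mid u^p\rangle*\langle v\mid v^q\rangle=\Z_p*\Z_q.\]

The class in $\Gamma_r$ of a loop missing the cone points is found by writing $u^{\pm1}$ for each crossing of $\sigma_p$ and $v^{\pm1}$ for each crossing of $\sigma_q$, with the sign recording the direction of the crossing. Indeed, this rule defines a homomorphism on the fundamental group of the four-punctured sphere. It is correct on the four generators, since the loops around the two ends of a seam cross it in opposite directions.

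\begin{lemma}\label{lem:word}
Let $s=c'/d'\in\Q\cup\{\infty\}$ be different from $r$, and let $m=|dc'-cd'|\geq1$. Then $\lambda_s$ is conjugate in $\Gamma_r$ to a word
\[u^{\varepsilon_1}v^{\delta_1}\cdots u^{\varepsilon_m}v^{\delta_m},\qquad \varepsilon_j,\delta_j\in\{\pm1\}.\]
In particular, $\lambda_s$ is nontrivial in $\Gamma_r$.
\end{lemma}

\begin{proof}
The curve $\lambda_s$ is traversed once by a straight segment whose displacement in the $(x,y)$--coordinates is $2(d',c')$. Along this segment $\eta$ is strictly monotone and changes by $\pm2m$. So the curve crosses the seams $2m$ times, alternating between $\sigma_p$ and $\sigma_q$. The resulting word is nonempty and reduced in the free product, hence nontrivial.
\end{proof}

\subsection{Comparing the kernels}
Let $f\in\pi_1(Y)$ be the class of a regular circle-fiber. It is central, since $Y$ and $S$ are orientable, and $\rho$ induces an isomorphism $\pi_1(Y)/\langle f\rangle\cong\Gamma$; see~\cite[Section~3]{Sco}. We thus have surjections
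\[\pi(Q)\twoheadrightarrow\pi_1(Y)\twoheadrightarrow\Gamma.\]

\begin{lemma}\label{lem:group}
The image of $N(D_r)$ in $\Gamma$ is $\ncl{\lambda_r}$. The quotient of $\pi(D_r)$ by its center is $\Gamma_r$, and in this quotient $\mu$ is conjugate to $\lambda_\infty^{\pm1}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:MZ}(a), we have $\pi(D_r)=\pi_1(Y)/\ncl{\Ll_r}$. The covering $\Ll_r\to\lambda_r$ has degree $pq$ and $pq$ components, so each component maps homeomorphically onto $\lambda_r$. This proves the first claim, and shows that $\pi(D_r)/\langle f\rangle=\Gamma_r$. Since $f$ is central and $\Z_p*\Z_q$ has trivial center, the center of $\pi(D_r)$ is exactly $\langle f\rangle$. Finally, $\mu$ projects to $\lambda_\infty$ by Subsection~\ref{subsec:MZ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernels}]
If $N(D_r)=N(D_s)$, then $\ncl{\lambda_r}=\ncl{\lambda_s}$ by Lemma~\ref{lem:group}. So $\lambda_s$ is trivial in $\Gamma_r$, and $s=r$ by Lemma~\ref{lem:word}.
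\end{proof}

\subsection{Comparing the meridians}
Write $A=\Z_p$ and $B=\Z_q$. An element $w\in A*B$ that is not conjugate into a factor is conjugate to a word $\alpha_1\beta_1\cdots\alpha_m\beta_m$, with $\alpha_j\in A$ and $\beta_j\in B$ all nontrivial. This word is unique up to cyclic permutation~\cite[Theorem~IV.1.4]{LS}. So we may define
\[\ell(w)=m,\qquad e(w)=\#\{j\in\Z/m : \alpha_j\neq\alpha_{j+1}\}.\]
Both numbers are unchanged when $w$ is conjugated or inverted. The next lemma follows from the standard description of the automorphisms of $A*B$, whose proof we include.

\begin{lemma}\label{lem:aut}
Every automorphism $\theta$ of $A*B$ preserves $\ell$ and $e$.
\end{lemma}

\begin{proof}
Elements of finite order are conjugate into a factor~\cite[Theorem~IV.1.6]{LS}, and $p$ and $q$ are coprime. After composing with an inner automorphism, we may therefore assume that $\theta(A)=A$ and $\theta(B)=gBg^{-1}$. By conjugating further by an element of $A$, and absorbing a final $B$--syllable of $g$ into $B$, we may assume that the reduced word $g$ is empty, or else begins in $B$ and ends in $A$.

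In the second case, every alternating product of nontrivial elements of $A$ and $gBg^{-1}$ is reduced as written. No such product is a single syllable from $B$, contradicting surjectivity. So $g=1$. Then $\theta$ restricts to an automorphism of each factor, and hence preserves both counts.
\end{proof}

\begin{lemma}\label{lem:count}
Let $r=c/d$ and $b$ be as in Subsection~\ref{subsec:word}, and let $k$ be the distance from $b$ to $d\Z$. In $\Gamma_r$ we have $\ell(\lambda_\infty)=d$ and $e(\lambda_\infty)=2k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:word} with $s=1/0$ gives $\ell(\lambda_\infty)=d$. Since $p\geq3$, we have $u\neq u^{-1}$, so $e(\lambda_\infty)$ is the number of sign changes in the cyclic sequence $\varepsilon_1,\dots,\varepsilon_d$.

The seam $\sigma_p$ is the circle $\{\xi\in\R/2\Z\}$ folded in half by $z\mapsto-z$, and this map reverses the direction of increasing $\eta$. Along a line on which $\eta$ increases, two crossings of $\sigma_p$ therefore have the same sign exactly when their $\xi$--coordinates lie in the same component of $(\R/2\Z)\setminus\{0,1\}$.

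A line covering $\lambda_\infty$ has direction $(-b,d)$ in the $(\xi,\eta)$--coordinates, so its successive crossings of $\sigma_p$ occur at
\[\xi_j=\xi_0-2jb/d\in\R/2\Z,\qquad j\in\Z/d.\]
None of these is $0$ or $1$, because the line misses $\Z^2$. Since $\gcd(b,d)=1$, they cut the circle into $d$ equal gaps. The shorter arc from $\xi_j$ to $\xi_{j+1}$ runs over $k$ consecutive gaps, in a direction independent of $j$, so each gap lies in exactly $k$ of these $d$ arcs. Thus $k$ arcs contain $0$ and $k$ contain $1$. None contains both, since $d$ is odd and so the arcs have length $2k/d<1$. Hence there are $2k$ sign changes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meridians}]
Write $r=c/d$ and $s=c'/d'$, with $ad-bc=a'd'-b'c'=1$. By Lemma~\ref{lem:group}, factoring out the centers gives an isomorphism $\Gamma_r\to\Gamma_s$ that takes $\lambda_\infty$ to a conjugate of $\lambda_\infty^{\pm1}$. Lemmas~\ref{lem:aut} and~\ref{lem:count} then give $d'=d$ and $b'\equiv\pm b\pmod d$.

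Since $bc\equiv b'c'\equiv-1\pmod d$, it follows that $c'\equiv\pm c\pmod d$. As $c$ and $c'$ are even and $d$ is odd, the congruence holds modulo $2d$. This says that $s=\pm r+2n$ for some $n\in\Z$.
\end{proof}

\begin{example}
For $r=4/5$ we can take $b=1$, and the exponents of $u$ in the meridian have signs $(+,+,+,-,-)$. For $r=2/5$ we can take $b=2$, and the signs are $(+,+,-,+,-)$. These cyclic sequences have two and four sign changes, respectively, so $D_{4/5}$ and $D_{2/5}$ are not LK-isotopic.
\end{example}

\end{document}
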